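# Two-loop contributions of vector-like quarks to radiative $B$ meson decay

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the leading two-loop Yukawa corrections to $b\to s\gamma$ and $b\to sg$ in the standard model with extra SU(2)-singlet quarks. The terms of order $G_FM^2$ and the logarithms induced by the top Yukawa coupling are obtained in closed form, for any number of up- and down-type singlets with arbitrary mass ratios and phases. At fixed quark mixing the one-loop amplitude tends to a constant for a large singlet mass $M$, whereas the corrected amplitude grows as $M^2$. At fixed $Z$ coupling, the effect of one up-type singlet on the branching ratio is reduced by 20% for $M=1.5$ TeV and unit Yukawa coupling, and by more for a heavier or more strongly coupled quark.

PACS number(s): 12.15.Ff, 12.15.Lk, 12.60.-i, 13.20.He

---

The decay $B\to X_s\gamma$ tests loop effects of heavy particles with an accuracy of a few percent. For photon energies above 1.6 GeV, the experimental average and the prediction of the Standard Model (SM) are [1]

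$$
{\rm Br}^{\rm exp}=(3.49\pm0.19)\times10^{-4},\qquad {\rm Br}^{\rm SM}=(3.54\pm0.14)\times10^{-4}. \tag{1}
$$

In the vector-like quark model (VQM), extra singlet quarks make the Cabibbo-Kobayashi-Maskawa (CKM) matrix $V$ non-unitary [2]. Aoki, Asakawa, Nagashima, Oshimo, and Sugamoto [3] used the one-loop $W$ diagrams to constrain the product $V_{42}^*V_{43}$ for an extra up-type quark $U$. They found a constraint almost independent of $m_U$. Other analyses have treated the $Z$ and Higgs exchanges [4,5], combined the decay with further observables [6], and added vector-like doublets [7]. The QCD corrections to heavy-quark loops are also available [8]. All these works are of lowest order in the new Yukawa couplings. At fixed mixing, however, these couplings are proportional to $m_U$, so the next order governs the behavior at large mass.

In this paper we obtain that order for a general singlet sector. To our knowledge it has not been given before. The corresponding heavy-top correction in the SM was studied in Refs. [9,10]. Two-loop electric dipole moments from a singlet quark were discussed in Ref. [11], and the two-loop matching for chirally enhanced dipoles of vector-like leptons in Ref. [12]. The top-quark logarithms found below are implicit in the two-loop running of the SM effective theory [13] combined with one-loop matching, although we have not made that comparison. The mass-squared terms cannot be obtained from this running.

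We label the singlets $R_a$ by $a,b$ and write

$$
{\cal L}=-\sum_a\left(\bar q\,\Phi_a y_aR_{aR}+M_a\bar R_{aL}R_{aR}\right)-\bar q\tilde H y_t t_R-\bar qHYd_R+{\rm h.c.} \tag{2}
$$

Here $\Phi_a=\tilde H$ for an up-type singlet ($U$) and $\Phi_a=H$ for a down-type one ($D$). The couplings $y_a$ and $y_t$ are vectors in generation space, taken in the down-quark mass basis. With $v=246$ GeV, the mixing is described at the tree level by

$$
N_0^{u}=\frac{v^2}{2}\sum_{a\in U}\frac{y_ay_a^\dagger}{M_a^2},\qquad N_0^{d}=\frac{v^2}{2}\sum_{a\in D}\frac{y_ay_a^\dagger}{M_a^2}. \tag{3}
$$

Beyond the tree level we define $N^u=v^2(C_{Hq}^{(1)}-C_{Hq}^{(3)})$ and $N^d=-v^2(C_{Hq}^{(1)}+C_{Hq}^{(3)})$. The $C_{Hq}$ are the coefficients of the usual Higgs-current operators [14] at the scale $m_t$. The isospin parts of the left-handed $Z$ couplings are then multiplied by $1-N^{u,d}$, and the $W$ couplings obey

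$$
\sum_{i=1}^3V_{i2}^*V_{i3}=-(N^u+N^d)_{23}. \tag{4}
$$

In the notation of Ref. [3], $N^u_{23}=V_{42}^*V_{43}$ and $N^d_{23}=-(V^\dagger V)_{23}$. We neglect corrections of relative order $N$ and $m_t^2/M_a^2$.

The effective Hamiltonian is ${\cal H}_{eff}=-(4G_F/\sqrt2)\sum_jC_jO_j$, with the CKM factors included in $C_j$. At the electroweak scale and without QCD corrections, the effective dipole coefficients are

$$
\begin{aligned}
C_7&=V_{32}^*V_{33}\,C_7^{\rm SM}-\frac13N^u_{23}-\Big(\frac{37}{72}-\frac{s_W^2}{27}\Big)N^d_{23}+\delta C_7,\\
C_8&=V_{32}^*V_{33}\,C_8^{\rm SM}-\frac18N^u_{23}-\Big(\frac{17}{24}+\frac{s_W^2}{9}\Big)N^d_{23}+\delta C_8 .
\end{aligned} \tag{5}
$$

The first three terms are the known one-loop expressions [3–5]. Our result is

$$
\delta C_j=-\frac{v^2}{64\pi^2}\sum_{a,b}\Big[y_a(y_a^\dagger y_b)y_b^\dagger\,f_{ab}+3\,y_ay_a^\dagger(y_b^\dagger y_b)\,h_{ab}\Big]_{23}. \tag{6}
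$$

The functions depend on the types of $a$ and $b$, written in this order:

$$
\begin{aligned}
f_{UU}&=\tfrac14Q_u(2E_1-2E_2-J),\\
f_{DD}&=\tfrac14(2Q_u-Q_d)J,\\
f_{DU}&=\tfrac14Q_u(J+\bar E_1)+\tfrac1{12}Q_d(E_1-2\bar E_1-J),\\
f_{UD}&=\tfrac14Q_u(J-E_1-2E_2)+\tfrac1{12}Q_d(8E_1-\bar E_1-J),\\
h_{Ub}&=-Q_u(E_1-\tfrac12E_2)+Q_d(E_1-E_2-\tfrac16J),\\
h_{Db}&=Q_d(\tfrac12E_2-\tfrac16J).
\end{aligned} \tag{7}
$$

One sets $(Q_u,Q_d)=(2/3,-1/3)$ for $C_7$ and $(1,1)$ for $C_8$. With $g_a(z)=1/(z+M_a^2)$, the integrals are

$$
J=\int_0^\infty\! dz\,g_ag_b=\frac{\ln(M_a^2/M_b^2)}{M_a^2-M_b^2},\qquad E_n=\int_0^1\! du\,u^n\!\int_0^\infty\! dz\,g_a(z)g_b(uz), \tag{8}
$$

and $\bar E_n$ is $E_n$ with $a\leftrightarrow b$. For $\rho=M_b^2/M_a^2$,

$$
M_a^2E_0=\frac{\pi^2}{6}-{\rm Li}_2\Big(1-\frac1\rho\Big),\qquad M_a^2E_n=M_b^2E_{n-1}-\frac{\ln\rho}{n}-\frac1{n^2}. \tag{9}
$$

The top-quark logarithms are included by letting either $a$ or $b$ stand for $t_R$, counted as up-type, with

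$$
(J,E_1,E_2,\bar E_1)\to\frac{\ln(M^2/m_t^2)}{M^2}\times\begin{cases}(1,1,\frac12,\frac12)&b=t,\\ (1,\frac12,\frac13,1)&a=t,\end{cases} \tag{10}
$$

where $M$ is the mass of the other quark.

To derive these formulae, we integrate out the singlets in the symmetric phase. At fourth order in $y_a$, the only internal boson is the massless Higgs doublet. The operators generated at one loop must also be inserted into loops of SM fields, as emphasized for the heavy top quark in Ref. [10]. Of these operators, only $N^{u,d}$ produce a dipole amplitude. A loop with four left-handed quark fields gives only $D^\nu F_{\mu\nu}$. The purely scalar and Yukawa-like operators leave the charged Goldstone propagator and vertices unchanged at given masses, and their neutral Higgs exchanges are suppressed by $m_b^2$. The SM loops therefore give the known expression [3–5]

$$
\sum_{i=1}^3V_{i2}^*V_{i3}\Big[C_7^{\rm SM}(m_{ui})+\frac{23}{36}\Big]-\frac{Q_d}{3}\Big(1+\frac{s_W^2}{3}\Big)N^d_{23} \tag{11}
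$$

for $C_7$. For $C_8$, the constant is $1/3$ in place of $23/36$ and $Q_d=1$. It remains to find the short-distance dipole at two loops and $N^{u,d}$ at one loop.

We use the background-field technique [15] in Euclidean space, to first order in a constant field. Let $[P_\mu,P_\nu]=iQF_{\mu\nu}$ and $\hat P=\gamma_\mu P_\mu$. Then

$$
\hat P^2=P^2+QS,\qquad S=\tfrac i2\gamma_\mu\gamma_\nu F_{\mu\nu},\qquad T(p)\equiv\tfrac12\{\hat p,S\}. \tag{12}
$$

An operator is represented by its Fourier transform with the straight Wilson line removed. Loops become convolutions, and operator products become $f\star g=fg+\frac i2QF_{\mu\nu}\partial_\mu f\,\partial_\nu g$. In particular,

$$
\hat P\phi(\hat P^2)\to\hat p\,\phi+QT(p)\phi',\qquad \phi(\hat P^2)\to\phi+QS\phi' . \tag{13}
$$

We call the last terms spin terms. With angular averages denoted by brackets, the four-dimensional algebra needs

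$$
\begin{gathered}
T(\gamma_\nu)\gamma_\nu=\gamma_\nu T(\gamma_\nu)=2S,\qquad \gamma_\nu T(p)\gamma_\nu=2T(p),\qquad \hat kT(k)\hat k=k^2T(k),\\
\langle\hat kT(k)\rangle=\tfrac12k^2S,\qquad\langle\hat kS\hat k\rangle=0,\qquad \tfrac i2F_{\mu\nu}p_\mu\gamma_\nu=\tfrac14[\hat p,S].
\end{gathered} \tag{14}
$$

The propagators are $G_a=\hat Pg_a(\hat P^2)$, $G_0=1/\hat P$, and $\Delta=1/P^2$. An insertion of the vacuum value gives $G_aG_0=g_a(\hat P^2)\equiv K_a$. A chain of $n$ quark propagators carries the factor $i^n$, and the charged scalar vertex of a down-type right-handed field carries a minus sign. A factor $1/16\pi^2$ per loop is left implicit, so that $\int_k\phi(k^2)=\int z\,dz\,\phi(z)$. Subdivergences are subtracted in the $\overline{\rm MS}$ scheme, and $L_a=\ln(M_a^2/\mu^2)$.

The effective action for the light down-type quarks, with mass matrix $m$, has the form

$$
i\bar q\big[Z\hat P+\beta_RS\hat P+\beta_L\hat PS+O(\hat P^3)\big]q+\Big\{\bar q\big[1+w^U+\alpha S+O(\hat P^2)\big]m\,d_R+{\rm h.c.}\Big\}. \tag{15}
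$$

The omitted terms are of higher order in $m$ on the mass shell. Using the equations of motion and normalizing $q$, we find that the coefficient of $S$ times the physical mass is

$$
{\cal D}=Z^{-1/2}\big[\alpha(1+w^U)^{-1}Z-\beta_R\big]Z^{-1/2}. \tag{16}
$$

It contributes $-4\pi^2v^2{\cal D}_{23}$ to $C_j$.

Let $\Delta_n$ be the term of order $P^n$ in $\Delta(P-k)$. In $d$ dimensions,

$$
\langle\Delta_2\rangle=\frac{(4-d)p^2}{d\,k^4},\qquad\langle\hat k\Delta_3\rangle=\frac{4(4-d)\hat pp^2}{d(d+2)k^4}. \tag{17}
$$

When integrated with a function $\phi(k^2)$, these multiply an infrared pole and leave the contact terms $-p^2\phi(0)/2$ and $-\hat pp^2\phi(0)/3$. The convolution of $\Delta$ with a quark kernel of charge $Q$ therefore gives

$$
\begin{aligned}
\hat P\phi(\hat P^2)+T\,r(z):&\quad\beta_R=\beta_L=\Big(\frac{Q_d}6-\frac Q4\Big)\phi(0)+\frac14\int r\,dz,\\
\phi(\hat P^2)+\hat kT\,r(z)/z:&\quad\alpha=\Big(\frac{Q_d}2-Q\Big)\phi(0)+\frac12\int r\,dz .
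\end{aligned} \tag{18}
$$

At one loop the kernels are $G_a$ and, for up-type singlets only, $K_a$. Hence ${\cal D}=\sum_ac_ay_ay_a^\dagger/M_a^2$, with

$$
c_U=\frac{Q_d}3-\frac{3Q_u}4,\qquad c_D=\frac{Q_d}{12}. \tag{19}
$$

The contributions to $C_7$ and $C_8$ are $(\frac{11}{36}N^u+\frac1{72}N^d)_{23}$ and $(\frac5{24}N^u-\frac1{24}N^d)_{23}$. Adding Eq. (11) reproduces the one-loop part of Eq. (5).

At two loops we number the vertices along the open quark line. Vertex 0 is the coupling $Y$, vertices 1 and 2 bound the singlet $b$, and vertices 3 and 4 bound the singlet $a$. Vertex 0 emits a scalar of hypercharge $-1/2$. An up-type singlet is created with such an emission and destroyed with an absorption, and a down-type singlet in the opposite way. Scalar lines join emissions to absorptions, and the remaining emission carries the vacuum value.

Diagrams that split on cutting a light line are accounted for by Eq. (16). Those that split on cutting a heavy line have a short-distance part proportional to $\hat P^2$ and can be dropped. The remaining diagrams are the closed quark loops and the eleven listed in Table 1.

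Each is an integral $\int dz\,dz'\,g_a(z)g_b(z')\,{\cal K}(z,z')$ with ${\cal K}$ homogeneous of degree $-1$. The kernel is fixed by its Mellin transform, which is found by replacing $g_a$ by $z^{-x}$, or $g_b$ by $z'^{\,x-1}$, with $0<x<1$. Higher powers of $g$ are treated as derivatives. The transform is rational in $x$ and is inverted by

$$
1\leftrightarrow J,\qquad\frac1{n+x}\leftrightarrow E_n,\qquad\frac1{n+1-x}\leftrightarrow\bar E_n . \tag{20}
$$

For a harmonic polynomial $H_n$ of degree $n$, the Gegenbauer expansion [16] gives

$$
\int_l\frac{H_n(l)}{(l^2)^\sigma(k+l)^2}=\frac{(-1)^nH_n(k)\,(k^2)^{1-\sigma}}{(\sigma-1)(n+2-\sigma)} . \tag{21}
$$

We begin with the diagrams that contain a two-point subloop. The loop (23) is a self-energy of the right-handed singlets, inserted with a minus sign. The sum over both doublet components is

$$
y_a^\dagger y_b\big[\hat P(2-\ln(\hat P^2/\mu^2))-\bar Q\,T/z\big], \tag{22}
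$$

where $\bar Q=Q_d$ for up-type singlets and $\bar Q=Q_u$ for down-type ones. In Eq. (18) this yields $\phi(0)=0$ and $r=\bar Qg_ag_b$. Thus $\beta_R=\bar QJ/4$, and for up-type singlets also $\alpha=Q_dJ/2$.

The loop (12) is a self-energy of the internal left-handed up-type quark. For a singlet of charge $Q_b$ it is

$$
y_by_b^\dagger\Big\{\hat P\Big[\frac34-\int_0^1\!du\,u\ln\frac{M_b^2+u\hat P^2}{\mu^2}\Big]+T\int_0^1\!du\,(Q_uu^2-Q_bu)\,g_b(uz)\Big\}. \tag{23}
$$

Its value at zero momentum gives $Z=1+\sum_by_by_b^\dagger(\frac34-\frac12L_b)$. Denoting the one-loop value of $\alpha$ by $\alpha^{(1)}$, we obtain $\alpha=-\alpha^{(1)}(Z-1)+(Q_bE_1-Q_uE_2)/2$. Flavor factors are suppressed from here on when they are those of Eq. (6).

The loop (13) in the $UD$ three-point diagram is a function $\phi(\hat P^2)$ plus a multiple of $S$, placed between $G_a$ and $G_0$. The second term averages to zero. The first gives $\alpha^{(1)}w^D$, where

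$$
w^{U,D}=\sum_{b\in U,D}y_by_b^\dagger w_b,\qquad w_b=1-L_b. \tag{24}
$$

A closed quark loop has no term linear in $F$. After mass renormalization it changes the scalar propagator into

$$
(1-\pi_0)\Delta+3\sum_by_b^\dagger y_b\int_0^1\!du\,(1-u)^2g_b(uz),\qquad\pi_0=3\sum_by_b^\dagger y_b\big(\tfrac12-L_b\big). \tag{25}
$$

The $u$ integral has the transform $2/[x(1+x)(2+x)]$. We route the external momentum through the quark line. Apart from a factor $z^{-x-1}$, the relevant averaged terms of $G_a$ and $K_a$ are

$$
-\tfrac16x(1-x)\big[(2-x)\hat pp^2+3Q_aT(p)\big],\qquad-\tfrac12x(1-x)p^2-Q_uxS . \tag{26}
$$

Substituting $\hat pp^2\to-Q_dT$ and $p^2\to-Q_dS$, we find

$$
h_{Ub}\leftrightarrow\frac{Q_d(1-x)(4+x)-3Q_u(3+x)}{6(1+x)(2+x)},\qquad h_{Db}\leftrightarrow\frac{Q_d(1-x)}{6(2+x)}. \tag{27}
$$

By Eq. (20), these are the last two lines of Eq. (7).

The crossed diagrams with singlets of the same type are

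$$
\int_{k,l}\frac1{k^2}\,A(l)\,B(k+l)\,\Delta(P-l)\,G_0(P+k), \tag{28}
$$

with $(A,B)=(K_a,G_b)$ for $UU$ and $(G_a,K_b)$ for $DD$. The charge $Q_d$ flows along the two lines that contain $P$. The charge $Q_b$ circulates through $B$, $A$, and $\Delta$, and so enters through the spin terms of $A$ and $B$ and their star product. Put $z=l^2$ and $\eta(z)=\int_0^1du\,u\,g_b(uz)$, so that $2\eta+z\eta'=g_b$. Feynman parameters give

$$
\begin{gathered}
\int_k\frac{G_b(k+l)\hat k}{k^4}=\Lambda(z)=1-\ln\frac{z+M_b^2}{\mu^2},\qquad\int_k\frac{g_b\,\hat k}{k^4}=-\hat l\,\eta,\\
\int_k\frac{g_b}{k^6}\Big(k_\mu k_\nu-\frac{\delta_{\mu\nu}}4k^2\Big)=-\frac{\eta'}2\Big(l_\mu l_\nu-\frac{\delta_{\mu\nu}}4z\Big),
\end{gathered} \tag{29}
$$

where $g_b$ has the argument $(k+l)^2$.

Consider first the circulating charge. For $UU$ the star term vanishes, and the two spin terms give $-\int\Lambda g_a^2dz-J/2=J/2-w_b/M_a^2$. For $DD$ the spin term of $B$ vanishes. That of $A$ gives $\frac12\int z\eta g_a^2dz$, and the star term gives $\int(\frac12z\eta g_a^2-\eta g_a-\frac12z\eta'g_a)dz$. After an integration by parts their sum is $\frac12\int z\eta'g_adz$.

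For the through-going charge we expand to second order in $P$. The contact term of $\Delta_2$ gives $w_b/2M_a^2$ for $UU$ and zero for $DD$. The second-order term of $G_0$ is proportional to $\hat P^2$. In the mixed term, write $\int_ll_\mu AB/l^4=\gamma_\mu{\cal X}+k_\mu\hat k\,{\cal Y}$. The function ${\cal X}$ also multiplies $\hat P^2$. Both statements hold in $d$ dimensions, so the infrared poles of these two terms leave no finite dipole.

The function ${\cal Y}$ multiplies $-P_\mu\hat P\gamma_\mu/2k^2$ and contributes $\int_k{\cal Y}/k^2$. By Eq. (29) this equals $-J/2$ for $UU$ and $-\frac12\int z\eta'g_adz$ for $DD$. The $DD$ diagram therefore vanishes, and the $UU$ diagram is

$$
\alpha=\alpha^{(1)}w^U+\tfrac12(Q_u-Q_d)J . \tag{30}
$$

The crossed diagrams with $a\in D$ and $b\in U$ are

$$
\int_{k,l}\frac1{l^2}\,G_a(P+l)\,G_0(k+l)\,B(k)\,\Delta(P-k), \tag{31}
$$

with $B=G_b$ for $\beta_{R,L}$ and $B=K_b$ for $\alpha$. The charge $Q_d$ again follows $P$, while $Q_u$ circulates through $B$, $G_0$, and $\Delta$. The $UD$ two-point diagram is the Hermitian conjugate, so its $\beta_R$ is the $\beta_L$ of Eq. (31) with $a\leftrightarrow b$.

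With $z=l^2$, $z'=k^2$, and $g=g_a(z)$, the terms of $G_a(P+l)$ are $G^{(0)}=g\hat l$ and

$$
\begin{aligned}
G^{(1)}&=g\hat P-2g^2\hat l\,(lP),\\
G^{(2)}&=-2g^2\hat P(lP)-g^2\hat l\hat P^2+4g^3\hat l\,(lP)^2,\\
G^{(3)}&=-g^2\hat P^3+4g^3\hat P(lP)^2+2g^3\hat l\,\{lP,\hat P^2\}-8g^4\hat l\,(lP)^3 .
\end{aligned} \tag{32}
$$

The products $P^2\hat P$, $\hat PP^2$, $P_\mu\hat PP_\mu$, and $\gamma_\mu\hat P^2P_\mu$ have $(\beta_R,\beta_L)/Q_d=(-1,0)$, $(0,-1)$, $(-\frac12,-\frac12)$, and $(-1,1)$, respectively. We define

$$
\kappa_0=\frac1{x(2-x)},\qquad\kappa_2=\frac2{(1+x)(2-x)},\qquad4\kappa_1+\kappa_2=\frac2{x(1-x)} . \tag{33}
$$

For $G^{(0)}$ and $G^{(1)}$ we integrate over $l$ first. Equation (21) gives, for $\Xi_n=\int_lG^{(n)}/[l^2(k+l)^2]$,

$$
\Xi_0=-\kappa_0\hat k\,z'^{-x},\qquad\Xi_1=z'^{-x}\Big[\frac{(2-x)\hat P}{2x(1-x)}-x\kappa_2\Big(\frac{\hat k\,(kP)}{z'}-\frac{\hat P}4\Big)\Big]. \tag{34}
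$$

The spin term of $G_0$ is $\frac12\partial_\nu\Xi_n\,T(\gamma_\nu)$. The field-free integrals $\Omega_n=\int_lG^{(n)}G_0/l^2$ satisfy $\partial_\nu\Omega_n\gamma_\nu=2\Xi_n$ and are

$$
\Omega_0=w_a-\frac{\kappa_0}{1-x}z'^{\,1-x},\qquad\Omega_1=z'^{-x}\big[\kappa_1\hat P\hat k+\kappa_2(kP)\big], \tag{35}
$$

where $w_a$ is the subtracted value at $k=0$.

For $G^{(2)}$ and $G^{(3)}$ we integrate over $k$ first:

$$
\begin{gathered}
\int_kG_0G_b\Delta_0=w_b-\frac{z^x}{x(1-x^2)},\qquad\int_kG_0g_b\Delta_0=\frac{\hat l\,z^{x-1}}{x(1-x^2)},\\
\int_kG_0G_b\Delta_1=-z^{x-1}\,\frac{2(lP)-\hat l\hat P/x}{(1-x^2)(2-x)} .
\end{gathered} \tag{36}
$$

Up to powers of $\hat P$, the remaining averages are

$$
\begin{gathered}
\langle G^{(3)}\rangle=-\tfrac16Q_d\,x(1-x^2)z^{-x-1}T,\qquad\langle G^{(2)}(lP)\rangle=\tfrac14Q_d\,x(1-x)z^{-x}T,\\
\langle G^{(2)}\hat l\rangle=-\tfrac12x(1-x)z^{-x}P^2 .
\end{gathered} \tag{37}
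$$

The individual products are listed in Table 2. Their sums are

$$
\begin{aligned}
\beta_R=\beta_L&=\frac{Q_u}4(\bar E_1-J)+\frac{Q_d}{12}(J+E_1-2\bar E_1)+\Big(\frac{Q_d}6-\frac{Q_u}4\Big)\frac{w_a}{M_b^2}-\frac{Q_d}{12}\frac{w_b}{M_a^2},\\
\alpha&=\frac{Q_u}2\bar E_1+\frac{Q_d}6(E_1-2\bar E_1)+\Big(\frac{Q_d}2-Q_u\Big)\frac{w_a}{M_b^2}.
\end{aligned} \tag{38}
$$

The mixing matrices at one loop follow from the forward scattering of a scalar of momentum $k$ on a quark of zero momentum. Besides the field and vertex factors found above, there is one box diagram for singlets of the same type. Its term linear in $k$ is

$$
-i\int_l\frac{G_a(l)G_0(l+k)G_b(l)}{l^2}\to i\hat kJ, \tag{39}
$$

to be compared with $-i\hat k/M_a^2$ at the tree level. The box is an isospin singlet, so it enters $N^u$ and $N^d$ with opposite signs. We obtain

$$
\begin{gathered}
N^u=(1-\pi_0)Z^{-1/2}(1+w^D)N^u_0(1+w^D)Z^{-1/2}-{\cal B}^U+{\cal B}^D,\\
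{\cal B}^{U,D}=\frac{v^2}2\sum_{a,b\in U,D}y_a(y_a^\dagger y_b)y_b^\dagger J ,
\end{gathered} \tag{40}
$$

and the same for $N^d$ with $U\leftrightarrow D$. One-loop matching for singlet quarks has been discussed in Ref. [14].

We now insert all diagrams into Eq. (16). The terms $\alpha^{(1)}(Z-1)$ and $-\alpha^{(1)}w^U$ cancel against the diagrams (04)(12) and (02)(14). The remaining terms in $Z$, $w^{U,D}$, and $\pi_0$ are exactly those of Eq. (40), multiplied by $c_U$ and $c_D$. Expressing $N_0^{u,d}$ by $N^{u,d}$ removes them, and adds $(c_U-c_D)J$ to $f_{UU}$ and $-(c_U-c_D)J$ to $f_{DD}$. With the values of $\alpha-\beta_R$ in Table 1, this gives Eqs. (6) and (7).

The result passes two checks. The scale $\mu$ cancels separately for each flavor structure. For the gluon, reflection of the two-point diagram (31) requires symmetry under $a\leftrightarrow b$. Equation (38) has this symmetry, although our momentum routing does not.

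To obtain Eq. (10), we give $t_R$ a fictitious left-handed singlet partner with a mass $M_t$ satisfying $v\ll M_t\ll M$. Equation (6) then applies to it. The coefficient of $\ln(M^2/M_t^2)/M^2$ is fixed by the running of dimension-six operators between the two masses. Their anomalous dimensions do not depend on $M_t$, so the same logarithm appears in the actual theory, where the running stops at $m_t$.

This running also generates four-quark current operators and the $Z$ coupling of $t_R$ [17], but these give no one-loop $b\to s$ dipole. The limits of Eq. (8) then yield Eq. (10).

For the $U$ quark of Ref. [3], we put $N=N^u$, $\Pi_{ij}=V_{3i}^*V_{3j}$, and

$$
X=\frac{y^\dagger y}{16\pi^2}=\frac{m_U^2\,{\rm tr}N}{8\pi^2v^2},\qquad X_t=\frac{m_t^2}{8\pi^2v^2}\ln\frac{m_U^2}{m_t^2}. \tag{41}
$$

Using $m_U^2(J,E_1,E_2)=(1,\frac{\pi^2}6-1,\frac{\pi^2}6-\frac54)$, we find

$$
\begin{aligned}
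\delta C_7&=\Big(\frac{\pi^2}{12}-\frac7{24}\Big)XN_{23}+X_t\Big[\frac{11}{12}N+\frac1{18}\Pi N+\frac13\Pi\,{\rm tr}N\Big]_{23},\\
\delta C_8&=\frac{\pi^2-5}{8}\,XN_{23}+X_t\Big[\frac58N+\frac1{12}\Pi N+\frac12\Pi\,{\rm tr}N\Big]_{23}.
\end{aligned} \tag{42}
$$

At fixed CKM elements the first terms grow as $m_U^2$. Their sign is opposite to that of the one-loop terms in Eq. (5).

For a numerical estimate we take $m_t=163$ GeV, for which $C_7^{\rm SM}=-0.187$ and $C_8^{\rm SM}=-0.095$. We hold the measured combination $\lambda=-V_{12}^*V_{13}-V_{22}^*V_{23}$ fixed and eliminate $V_{32}^*V_{33}$ by Eq. (4). Shifts of $C_j/\lambda$ change $10^4\,{\rm Br}$ by $-8.51\Delta C_7-2.16\Delta C_8$ in the linear approximation [1]. For $(V^\dagger V)_{23}=0$, the dipole operators then give

$$
10^4\,{\rm Br}=3.54\pm0.14+1.31\,R\;{\rm Re}\frac{V_{42}^*V_{43}}{\lambda},\qquad R=1-4.5X-7.0X_t . \tag{43}
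$$

We have dropped the terms in $\Pi$, which are at most about $5X_t\,{\rm tr}N$. Equation (1) implies $-0.39<R\,{\rm Re}(V_{42}^*V_{43}/\lambda)<0.32$ at 95% confidence level.

The one-loop analysis corresponds to $R=1$ for every heavy mass. We find instead $R=0.80$, $0.62$, and $0.43$ for $(m_U,|y|)=(1.5\ {\rm TeV},1)$, $(5\ {\rm TeV},2)$, and $(10\ {\rm TeV},3)$. The relative effect is large because the one-loop terms partly cancel. Compared with the short-distance coefficient $11/36$, the correction to $C_7$ stays below 25%. At these three points $|V_{42}^*V_{43}|\le{\rm tr}N/2$ keeps the shift of the branching ratio within the present experimental error.

If no down-type singlet is present, the $Z$ coupling cannot be chosen freely. Equation (40) and its top-quark limit give $N^d=XN+X_t\{\Pi,N\}$. Through Eq. (5), this lowers the net coefficients of $XN_{23}$ and $X_tN_{23}$ in $C_7$ from 0.53 and 0.92 to 0.21 and 0.60.

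We have not calculated the two-loop terms that involve the electroweak gauge couplings or the Higgs self-coupling, nor the top-quark terms without a logarithm. None of them grows as a power of the heavy mass at fixed mixing. Equation (43) isolates the new dipole terms. A full fit should also include the QCD matching corrections [8], the QCD mixing of the loop-induced four-quark operators [14], and the bounds from $B_s$ mixing and $B_s\to\mu^+\mu^-$.

In summary, we have extended the dipole coefficients for radiative $B$-meson decay in the VQM to two loops in the Yukawa couplings. Equations (5)–(10) give all terms of order $G_FM^2$ and all two-loop top-Yukawa logarithms, for any set of heavy singlet quarks. The insensitivity to $m_U$ found at one loop does not persist at this order. The constraint on $V_{42}^*V_{43}$ depends on the mass and, at fixed $Z$ coupling, is weaker by the factor $1/R$.

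**References**

[1] M. Misiak et al., arXiv:2608.29863.

[2] For a review, see J.M. Alves et al., arXiv:2304.10561.

[3] M. Aoki, E. Asakawa, M. Nagashima, N. Oshimo, and A. Sugamoto, hep-ph/0005133. See also V. Barger, M.S. Berger, and R.J.N. Phillips, hep-ph/9503204.

[4] C.-H.V. Chang, D. Chang, and W.-Y. Keung, hep-ph/9811354.

[5] T. Morozumi, Y. Shimizu, S. Takahashi, and H. Umeeda, arXiv:1801.05268.

[6] J.A. Aguilar-Saavedra, hep-ph/0210112.

[7] J. Kawamura and Y. Omura, arXiv:2603.24267.

[8] C. Bobeth, M. Misiak, and J. Urban, hep-ph/9904413.

[9] A. Strumia, hep-ph/9804274.

[10] P. Gambino and U. Haisch, hep-ph/0007259.

[11] Y. Liao and X. Li, hep-ph/0005063.

[12] K. Möhling, arXiv:2610.10841.

[13] L. Born, J. Fuentes-Martín, and A.E. Thomsen, arXiv:2601.19974.

[14] C. Bobeth, A.J. Buras, A. Celis, and M. Jung, arXiv:1609.04783; A. Crivellin, M. Kirk, T. Kitahara, and F. Mescia, arXiv:2212.06862.

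[15] J. Schwinger, Phys. Rev. **82** (1951) 664; V.A. Novikov, M.A. Shifman, A.I. Vainshtein, and V.I. Zakharov, Fortsch. Phys. **32** (1984) 585.

[16] K.G. Chetyrkin, A.L. Kataev, and F.V. Tkachov, Nucl. Phys. **B174** (1980) 345.

[17] E.E. Jenkins, A.V. Manohar, and M. Trott, arXiv:1310.4838.

**Table 1.** The two-loop diagrams without a closed quark loop. The symbol $(ij)$ denotes a scalar line between vertices $i$ and $j$. The factor $y_a(y_a^\dagger y_b)y_b^\dagger$ and the terms in $Z$ and $w^{U,D}$ are omitted.

| Types of $a,b$ | Scalar lines | Contribution |
|---|---|---|
| $UU$ | (14)(23) | $\beta_R=Q_dJ/4$ |
| $UU$ | (04)(23) | $\alpha=Q_dJ/2$ |
| $UU$ | (04)(12) | $\alpha=Q_u(E_1-E_2)/2$ |
| $UU$ | (02)(14) | $\alpha=(Q_u-Q_d)J/2$ |
| $DD$ | (14)(23) | $\beta_R=Q_uJ/4$ |
| $DD$ | (03)(14) | $\alpha=0$ |
| $DU$ | (13)(24) | $\beta_R=Q_u(\bar E_1-J)/4+Q_d(J+E_1-2\bar E_1)/12$ |
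| $DU$ | (03)(24) | $\alpha=Q_u\bar E_1/2+Q_d(E_1-2\bar E_1)/6$ |
| $UD$ | (13)(24) | $\beta_R=Q_u(E_1-J)/4+Q_d(J+\bar E_1-2E_1)/12$ |
| $UD$ | (04)(12) | $\alpha=(Q_dE_1-Q_uE_2)/2$ |
| $UD$ | (04)(13) | $\alpha=0$ |

**Table 2.** The terms of Eq. (31), per unit of the charge in the first column. The order $n$ refers to $G^{(n)}$. Terms in $w_a$ and $w_b$ stand as written, and all others are Mellin transforms to be inverted by Eq. (20).

| Charge | $n$ | Source | $\beta_R$ | $\beta_L$ | $\alpha$ |
|---|---|---|---|---|---|
| $Q_d$ | 0 | contact term | $\frac{w_a}{6M_b^2}$ | $\frac{w_a}{6M_b^2}$ | $\frac{w_a}{2M_b^2}$ |
| $Q_d$ | 1 | Eq. (35) | $-\frac{\kappa_2}4$ | $0$ | $-\frac{\kappa_2}2$ |
| $Q_d$ | 2 | Eqs. (36), (37) | $\frac1{4(1+x)}$ | $-\frac{x\kappa_2}8$ | $\frac1{2(1+x)}$ |
| $Q_d$ | 3 | Eqs. (36), (37) | $\frac1{12}-\frac{w_b}{12M_a^2}$ | $\frac1{12}-\frac{w_b}{12M_a^2}$ | – |
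| $Q_u$ | 0 | spin term of $B$ | $\frac{\kappa_0}4-\frac{w_a}{4M_b^2}$ | $\frac{\kappa_0}4-\frac{w_a}{4M_b^2}$ | $\kappa_0-\frac{w_a}{M_b^2}$ |
| $Q_u$ | 0 | $\Omega_0\star B$ | $\frac{\kappa_0}4$ | $-\frac{\kappa_0}4$ | $0$ |
| $Q_u$ | 0 | spin term of $G_0$ | $-\frac1{4x}$ | $\frac{x\kappa_0}4$ | $-\frac1{2x}$ |
| $Q_u$ | 1 | spin term of $B$ | $-\frac{(1-x)\kappa_2}8$ | $-\frac1{4x}$ | – |
| $Q_u$ | 1 | $\Omega_1\star B$ | $-\frac{\kappa_2}8$ | $\frac1{4x(1-x)}$ | – |
| $Q_u$ | 1 | spin term of $G_0$ | $-\frac x{4(1+x)}$ | $-\frac{2-x}{4(1-x)}$ | – |
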